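\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\ex}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Db}{\mathcal Db}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\supp}{\operatorname{supp}}
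\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cbox}{\mathbin{\overset{+}{\boxtimes}}}

\begin{document}

\title{Enhanced elliptic pairs and the index theorem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constructible enhanced ind-sheaf on $\C^n$ prescribes supports and exponential growth for the solutions of a differential system. We prove that a finitely generated module over the Weyl algebra, holonomic or not, has a finite-dimensional solution complex when its characteristic variety avoids the asymptotic cone of the sheaf. The index is the integral of a Chern character over a Lagrangian cycle. For holonomic modules we also obtain an index formula with no ellipticity assumption.
\end{abstract}

\maketitle
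\tableofcontents

\section{Introduction}

\subsection{}
Let $V=\C^n$, with $n\geq1$, and let $A$ be its Weyl algebra. An $\R$-constructible enhanced ind-sheaf on the bordered compactification $V_\infty$ is represented by a constructible sheaf $F$ on $V\times\R_t$. It defines a complex of $A$-modules
\[
\OO(F)=\RHom^{\E}(F,\OO^{\E}_{V_\infty}),
\]
described concretely in \S\ref{sse:temp}. If $F=\C_{\{t+\varphi\geq0\}}$, this is the Dolbeault complex of $e^\varphi\Sch'(V)$. If $F=\C_{K\times[0,\infty)}$ with $K\subset\R^n$ closed, it is the space of tempered distributions on $\R^n$ supported by $K$, in degree $n$. By the irregular Riemann--Hilbert correspondence \cite{DK16}, every holonomic $A$-module is also of this form.

For a finitely generated $A$-module $M$, set
\[
\Sol(M,F)=\RHom_A(M,\OO(F)).
\]
We give a microlocal condition for this complex to have finite-dimensional cohomology, and we compute its index.

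\subsection{}\label{sse:weights}
Fix positive integer weights $u_i$ for $x_i$ and $v_i$ for $\partial_i$, with $u_i+v_i=\kappa$ independent of $i$. The Bernstein filtration is the case $u_i=v_i=1$. The group $\R_{>0}$ acts on $W=T^*V$ by $c\cdot(x,\xi)=(c^{u_i}x_i,c^{v_i}\xi_i)$, and cones are understood for this action. For a common multiple $b$ of the weights, set
\[
|w|=\Bigl(\sum|x_i|^{2b/u_i}+|\xi_i|^{2b/v_i}\Bigr)^{1/2b},
\qquad \jb w=(1+|w|^{2b})^{1/2b}.
\]
We write $|x|=|(x,0)|$ and $|\xi|=|(0,\xi)|$. The \emph{asymptotic cone} $C_\infty(\Lambda)$ of a subset $\Lambda\subset W$ consists of $0$ and of the orbits of the limit points of $|w|^{-1}\cdot w$, for $w\in\Lambda$ tending to infinity.

A good filtration of $M$ gives its characteristic variety $Z=\supp(\gr M)$ and the class $\ch_n(\gr M)\in H^{2n}_Z(W;\mathbb Q)$. The sheaf $F$ has a reduced microsupport $\Lambda(F)\subset W$, which carries a real Lagrangian cycle $L(F)$ of dimension $2n$.

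We call $(M,F)$ an \emph{elliptic pair} if $Z\cap C_\infty(\Lambda(F))\subset\{0\}$. Then $Z\cap\Lambda(F)$ is compact, so that
\[
I(M,F)=\int_{L(F)}\ch_n(\gr M)
\]
is defined. Let $\sigma F$ denote the specialization of $F$ at infinity (Definition~\ref{def:smash}). It is a weighted form of the smash functor of \cite{DHMS,DK19}, in which $t$ is rescaled as well.

\begin{theorem}\label{thm:main}
Let $(M,F)$ be an elliptic pair. Then $\Sol(M,F)\simeq\Sol(M,\sigma F)$, this complex has finite-dimensional cohomology, and
\[
\chi\bigl(\Sol(M,F)\bigr)=(-1)^n\int_{L(F)}\ch_n(\gr M).
\]
\end{theorem}

The module $M$ need not be holonomic, and no smoothness, convexity or properness is required of $F$. We also show that $\Sol(M,F)$ is unchanged when the growth condition is multiplied by $e^{\pm\eps|x|^\kappa}$ with $\eps$ small, and that it is invariant in families (Proposition~\ref{pro:reg} and Theorem~\ref{thm:def}).

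\subsection{}\label{sse:introhol}
Let $M$ be holonomic, with arbitrary irregular singularities. By \cite{DK16}, its enhanced solution complex is represented by a constructible sheaf $G$ on $V\times\R$, and $\Sol(M,F)$ is finite-dimensional for every $F$. The cycles $L(F)$ and $L(G)$ may now be asymptotic to each other, but a logarithmic perturbation makes their intersection compact.

Set $\ell(w)=\log(1+\|w\|^2)$, with $\|\cdot\|$ the Euclidean norm. Define $\Psi\colon W\times W\to W$ by
\[
\Psi(w,w')=\bigl(x-x'-d_\xi\ell(m),\ \xi-\xi'+d_x\ell(m)\bigr),
\qquad m=\tfrac12(w+w').
\]

\begin{theorem}\label{thm:hol}
Let $M$ be holonomic and $F$ arbitrary. The zero set of $\Psi$ in $\Lambda(F)\times\Lambda(G)$ is compact, and
\[
\chi\bigl(\Sol(M,F)\bigr)=(-1)^n\deg_0\bigl(\Psi|_{L(F)\times L(G)}\bigr),
\]
where $\deg_0$ is the degree over $0\in W$.
\end{theorem}

In particular, this gives the index of every holonomic system on $\Sch'(\R^n)$.

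\subsection{}
Elliptic pairs are due to Schapira and Schneiders \cite{SS94}, whose index theorem was completed by Bressler, Nest and Tsygan \cite{BNT02}. That theorem concerns ordinary sheaves and compact supports, with no growth conditions, and it is an ingredient of our proof.

For a square matrix acting on $\Sch'(\R^n)$, Theorem~\ref{thm:main} reduces to the formula of Fedosov and H\"ormander \cite{Fe70,Ho79}. For a strictly plurisubharmonic weight it is close to Boutet de Monvel's theorem on Toeplitz operators \cite{Bo79}. In one variable, index theorems with growth conditions go back to Malgrange and Ramis \cite{Ma74,Ra84}.

Theorem~\ref{thm:hol} is modelled on Kashiwara's index theorem \cite[Ch.~IX]{KS90}. Logarithmic perturbations of cycles come from \cite{Gi86,SV96}. They were applied to irregular modules by Kudomi and Takeuchi \cite{KT25}, who also give an index formula for the de Rham complex of a connection.

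\subsection{}
Section~\ref{se:rev} fixes notation and collects the results we use. Section~\ref{se:van} contains the analytic step: $\Sol(M,F)$ vanishes if $\Lambda(F)$ lies far out in a thin non-characteristic cone. In Section~\ref{se:spec} we show that $F$ and $\sigma F$ differ by such objects and by objects with compact reduced microsupport. In Section~\ref{se:ind} we turn a conic pair into a compactly supported elliptic pair on $\C^{n+1}$. This computes the sum of $\kappa$ indices, and passing to the tensor square shows that they are equal. Section~\ref{se:hol} proves Theorem~\ref{thm:hol}.

\section{Review on enhanced sheaves and tempered solutions}\label{se:rev}

References are \cite{KS90} for sheaves and \cite{Ta18,GS14,DK16} for enhanced sheaves.

We say \emph{definable} for globally subanalytic. We use curve selection, and Puiseux expansions of definable functions of one variable \cite{DM96}. A \emph{sheaf} is a bounded complex of sheaves of $\C$-vector spaces, constructible for a finite definable partition. In formulas for cycles and indices, $\pm$ denotes a sign depending only on the dimensions and weights. We regard $\xi\in V^*$ as a real covector through $\jb{x,\xi}=\Re\sum x_i\xi_i$.

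\subsection{Enhanced sheaves}
Let $N$ be a real vector space, or a definable open subset of one. Let $\E(N)$ be the category of sheaves $F$ on $N\times\R_t$ such that $F*\C_{\{t\geq0\}}\simeq F$, where $*$ is convolution in $t$ with proper supports. The projector $*\,\C_{\{t\geq0\}}$ does not change a sheaf microlocally on $\{\tau>0\}$. An object of $\E(\mathrm{pt})$ is a finite sum of shifted sheaves $\C_{[a,b)}$, with $-\infty<a<b\leq\infty$.

For $F\in\E(N)$ one has $\MS(F)\subset\{\tau\geq0\}$. Set $\widetilde\Lambda(F)=\MS(F)\cap\{\tau=1\}$, and let $\Lambda(F)$ be its image in $T^*N$. The sheaf $F$ vanishes over any open set over which $\Lambda(F)$ is empty. Since $\MS(F)$ is isotropic,
\begin{equation}\label{eq:leg}
dt+\jb{dx,\xi}=0\quad\text{along definable arcs in }\widetilde\Lambda(F).
\end{equation}
Bounded definable arcs have finite length. Hence $\widetilde\Lambda(F)\to T^*N$ is proper, and $\Lambda(F)$ is closed.

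For a continuous definable function $\varphi$, let $\ex^\varphi F$ be the inverse image of $F$ by $(x,t)\mapsto(x,t+\varphi(x))$, and set $\ex^\varphi=\C_{\{t+\varphi\geq0\}}$. If $\varphi$ is $C^1$, then $\Lambda(\ex^\varphi F)=\Lambda(F)+d\varphi$. For $\varphi\geq\varphi'$ there are transitive natural morphisms $\ex^\varphi F\to\ex^{\varphi'}F$, which are invertible over $\{\varphi=\varphi'\}$.

We write $\int$ for direct images with proper supports, and omit inverse images by projections. For vector spaces $N,N'$ and $H\in\E(N\times N')$, Tamarkin's estimate \cite[Theorem~1.16]{GS14} gives
\begin{equation}\label{eq:np}
\Lambda\Bigl(\int_{N'}H\Bigr)\subset
\bigl\{\lim(x_k,\xi_k)\,;\ (x_k,y_k,\xi_k,\eta_k)\in\Lambda(H),\ \eta_k\to0\bigr\}.
\end{equation}
The enhanced Fourier--Sato transform $\widehat F=\int_x\ex^{-\jb{x,\xi}}F$ satisfies
\begin{equation}\label{eq:fou}
F\simeq\int_\xi\ex^{\jb{x,\xi}}\widehat F\,[\dim N],\qquad
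\Lambda(\widehat F)=\{(\xi,-x)\,;\ (x,\xi)\in\Lambda(F)\},
\end{equation}
and likewise with parameters.

\subsection{Lagrangian cycles}
Slice the characteristic cycle $\CC(F)$ by $\{\tau=1\}$ and project it to $T^*N$. This gives a Borel--Moore cycle $L(F)$ supported by $\Lambda(F)$, which is additive in distinguished triangles. For $N=V$, we fix the overall sign by requiring that $L(\ex^0)$ be the zero section with its complex orientation.

Let $F\cbox F'$ be the direct image of $F\boxtimes F'$ by $(t,t')\mapsto t+t'$, with proper supports.

\begin{lemma}\label{lem:cyc}
\begin{itemize}
\item[(i)] One has $\Lambda(F\cbox F')\subset\Lambda(F)\times\Lambda(F')$ and $L(F\cbox F')=\pm L(F)\times L(F')$.
\item[(ii)] The cycle of a partial Fourier--Sato transform of $F$ is, up to $\pm$, the image of $L(F)$ by the corresponding linear map.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inclusion is \cite[Theorem~1.16]{GS14}. We compare the cycles before projection, near a point $(w,w',t)$. The coordinate $t'$ is bounded on $\widetilde\Lambda(F')$ near $w'$. By the same estimate, replacing $F$ by $F_{\{t\geq-T\}}$ with $T$ large therefore changes neither side near this point. Then truncate $F'$ in the same way. The sum map is now proper on the support, and the product and direct image formulas of \cite[\S9.4]{KS90} apply.

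(ii) Let $\varphi$ be a quadratic polynomial whose Hessian $h$ in the transformed variables is non-degenerate. The transform of $\ex^\varphi$ has the form $\ex^{\varphi^*}[-k]$, where $k$ is the number of positive eigenvalues of $h$. The orientations of the two graphs differ by $\pm\operatorname{sign}\det h=\pm(-1)^k$. This proves (ii) for $\ex^\varphi$.

At a generic point $p$ of $\widetilde\Lambda(F)$, choose such a $\varphi$ with $p\in\widetilde\Lambda(\ex^\varphi)$, and with $\Lambda(\ex^\varphi)$ transversal to the corresponding branch of $\Lambda(F)$. The local intersection number of the two cycles is $\pm\chi(\mu hom(\ex^\varphi,F)_p)$, by \cite[\S\S7.5, 9.5]{KS90}. The transform is a quantized contact transformation on $\{\tau>0\}$, so it preserves $\mu hom$ \cite[Theorem~7.2.1]{KS90}. The multiplicities of the two cycles in (ii) thus agree, with the same sign as for $\ex^\varphi$.
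\end{proof}

\subsection{Tempered distributions}\label{sse:temp}
Let $\T$ be Kashiwara's functor of tempered distributions on a real vector space, with temperedness imposed at infinity too \cite{Ka84,KS96}. It is exact and contravariant, and takes values in duals of nuclear Fr\'echet spaces. For $K$ closed, $\T(\C_K)$ is the space $\Sch'_K$ of tempered distributions supported by $K$.

By triangulation, every sheaf is represented by a bounded complex of finite sums of sheaves $\C_K$, with $K$ closed in its support. The sets $K$ can be chosen conic if the sheaf is conic. Differential operators whose coefficients are smooth, with all derivatives of polynomial growth, act on $\T$. We use the following properties from loc.\ cit.
\begin{itemize}
\item[(T1)] For sheaves extended by zero from open sets, $\T$ is invariant under definable analytic diffeomorphisms of these sets.
\item[(T2)] $\T(F\boxtimes F')\simeq\T(F)\mathbin{\widehat\otimes}\T(F')$.
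\item[(T3)] If $q$ is the projection forgetting linear coordinates $\eta$, then $\T(Rq_!H)\simeq\T(H)\otimes^{\mathrm L}_{\C[\partial_\eta]}\C$ over the Weyl algebra of the base. If $\eta$ is bounded on $\supp H$, the isomorphism is induced by integration, and so commutes with all the above operators on the base.
\end{itemize}

For $F\in\E(N)$, let $\Db(F)$ be the cone of $\partial_t-1$ on $\T(F)$. As $\partial_t-1$ is injective on $\Sch'_K$, it is also computed by taking cokernels term by term. For $N=V$, the complex $\OO(F)$ is the Dolbeault complex of $\Db(F)$. This is the definition of $\OO^\E$ in \cite{DK16,KS16}, evaluated on $F$.

\begin{lemma}\label{lem:Db}
Let $F\in\E(N)$.
\begin{itemize}
\item[(i)] For $c\geq0$, the operator $\partial_t+c$ is a quasi-isomorphism of $\T(F)$.
\item[(ii)] For a constant $a\geq0$, the functor $\Db$ inverts $\ex^aF\to F$.
\item[(iii)] For a real polynomial $\varphi$, one has $\Db(\ex^\varphi F)\simeq\Db(F)$, with an operator $Q$ on the left corresponding to $e^{-\varphi}Qe^\varphi$ on the right.
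\item[(iv)] For $N=V$, one has $\OO(\widehat F)\simeq\OO(F)$ up to a shift, with $\xi_i$ and $-\partial_{\xi_i}$ corresponding to $\partial_i$ and $x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By (T2) and (T3), (i) follows from the bijectivity of $\partial_t+c$ on $\T(\C_{[0,\infty)})$, and (ii) from that of $\partial_t-1$ on $\T(\C_{[-a,0)})$. Statement (iii) is the change of variable $t\mapsto t+\varphi$. Statement (iv) is the Laplace isomorphism of \cite{KS16}. To read off the actions, note that (iii) and (T3) identify $\OO(\widehat F)$, up to a shift, with the Koszul complex of the $\partial_i-\xi_i$ on $\OO(F)[\xi]$.
\end{proof}

\subsection{Elliptic pairs with compact support}
Write $\bar\partial\T(G)$ for the Dolbeault complex of $\T(G)$.

\begin{theorem}[\cite{SS94,BNT02,An94}]\label{thm:SS}
Let $\mathcal M$ be a bounded complex of modules over the Weyl algebra of $\C^m$, with a good filtration for the order of operators. Let $G$ be a sheaf on $\C^m$ with compact support, such that $\MS(G)\cap\supp(\gr\mathcal M)$ lies in the zero section. Then $\RHom(\mathcal M,\bar\partial\T(G))$ has finite-dimensional cohomology, and its index is $\pm\int_{\CC(G)}\ch_m(\gr\mathcal M)$.
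\end{theorem}

In \cite{SS94,BNT02} the coefficients are $R\mathcal Hom(G,\OO)$, or equivalently $\mathrm D'G\otimes\OO$. They may be replaced by tempered ones for the following reason. The cone of $\mathrm D'G\otimes\OO\to T\mathcal Hom(G,\OO)$ is the direct image of Andronikof's complex $T\text{-}\mu hom(G,\OO)$ from the complement of the zero section. That complex is supported by $\MS(G)$, and its cohomology stalks are microdifferential modules \cite{An94}; see also \cite{Pr13}. Microdifferential operators are flat over differential operators, so $\RHom(\mathcal M,\cdot)$ kills these stalks.

\section{Microlocal vanishing}\label{se:van}

We prove here the counterpart at infinity of the invertibility of a non-characteristic operator.

\begin{lemma}\label{lem:Q}
Let $k\geq1$, and let $a_\alpha$, $0<|\alpha|\leq k$, be smooth functions on $N=\R^m_y$, bounded with all their derivatives. For $c$ large there is $\eps>0$ such that
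\[
Q=1+(-c^2\Delta)^k+\sum_{0<|\alpha|\leq k}a_\alpha\partial^\alpha
\]
is a quasi-isomorphism of $\Db(G)$ for every $G\in\E(N)$ with $\Lambda(G)\subset\{\|\eta\|\leq\eps\}$.
\end{lemma}

\begin{proof}
(a) For $\eta\in\C^m$, let $Q_\eta=e^{-y\cdot\eta}Qe^{y\cdot\eta}$, and define $B_\eta$ in the same way from $B=1+(-c^2\Delta)^k$. If $c\|\eta\|$ is small, the symbol of $B_\eta$ at a real frequency $\zeta$ has modulus at least $\frac12(1+\|c\zeta\|^{2k})$. Hence $(\partial+\eta)^\alpha B_\eta^{-1}$ has norm $O(c^{-|\alpha|})$ on $L^2$. For $c$ large and then $\eps$ small, $Q_\eta\colon H^{2k}\to L^2$ is thus invertible for $\|\eta\|<2\eps$.

By duality and elliptic regularity, the transpose ${}^tQ_\eta\colon H^{s+2k}\to H^s$ is invertible for all $s\geq0$, and the inverse is holomorphic in $\eta$. Conjugation by $e^{iy\cdot a}$ translates $\eta$. Differentiating in $a$, we see that the inverse preserves polynomial weights. So ${}^tQ_\eta$ is an automorphism of $\Sch(N)$, with inverse smooth in $\eta$.

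(b) Let $K\subset N^*_\eta\times\R_t$ be closed, with $\|\eta\|\leq\eps$ on $K$. By (a), $Q_\eta$ is invertible on $\Sch'_{N\times K}$, because its inverse commutes with functions of $(\eta,t)$. It also commutes with $\partial_t$. By \eqref{eq:fou}, $\widehat G$ is represented by a bounded complex of sums of such $\C_K$. By Lemma~\ref{lem:Db}~(iii), $Q$ is therefore a quasi-isomorphism of $\Db(\ex^{\jb{y,\eta}}\widehat G)$. It commutes with $\partial_\eta$, and we conclude by (T3) and \eqref{eq:fou}.
\end{proof}

\begin{proposition}\label{pro:van}
Let $w_0\in W\setminus Z$ be non-zero. There are an open cone $\Gamma\ni w_0$ and $R>0$ such that $\Sol(M,G)\simeq0$ for every $G\in\E(V)$ with $\Lambda(G)\subset\Gamma\cap\{|w|\geq R\}$.
\end{proposition}

\begin{proof}
(a) Let $P\in A$ have weight $m$ and principal symbol $p$, with $p(w_0)\neq0$. We show that $P$ is a quasi-isomorphism of $\OO(G)$ for suitable $\Gamma$ and $R$.

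By Lemma~\ref{lem:Db}~(iv), we may assume that $w_0=(x_0,\xi_0)$ with $x_0\neq0$, and then that $x_1\neq0$ at $x_0$. The functions $y_i=x_ix_1^{v_i/u_1}$ are definable holomorphic coordinates on a thin cone around $x_0$. They all have weight $\kappa$, so the dual coordinates $\eta_i$ have weight $0$. Let $\eta_0$ be their value at $w_0$. For $\Gamma$ thin and $R$ large, $G$ is supported far out over an arbitrarily thin cone, and $\|\eta-\eta_0\|$ is arbitrarily small on $\Lambda(G)$. By (T1), we may compute $\OO(G)$ in the coordinates $y$.

A monomial $x^\beta\partial_x^\gamma$ of weight $m'$ is homogeneous of degree $m'-\kappa|\gamma|$ for the dilations of $V$. Its coefficient of $\partial_y^\alpha$ thus has degree $m'-\kappa(|\gamma|-|\alpha|)$. It follows that
\[
P=y_1^{m/\kappa}\sum_{|\alpha|\leq k}b_\alpha(y)(\partial_y-\eta_0)^\alpha,
\]
where each $b_\alpha$ is a finite sum of homogeneous holomorphic functions of degree $\leq0$. Since $p(w_0)\neq0$, the part of degree $0$ of $b_0$ does not vanish at $x_0$.

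By Lemma~\ref{lem:Db}~(iii), and multiplication by $e^{i\Im(y\cdot\eta_0)}$, we may assume that $\eta_0=0$. On a thin truncated cone we then have
\[
P=g\Bigl(1+\sum_{\alpha\neq0}a_\alpha\partial_y^\alpha\Bigr),
\]
where $g^{\pm1}$ are holomorphic and tempered, and the $a_\alpha$ are holomorphic and bounded with all their derivatives. Cut off the $a_\alpha$ outside a smaller truncated cone $U$. Let $Q$ and $\eps$ be given by Lemma~\ref{lem:Q} on $\R^{2n}$. Choose $\Gamma$ and $R$ so that $G$ is supported over $U$ and $\|\eta\|\leq\eps$ on $\Lambda(G)$.

Represent $G$ by a complex supported over $U$. On it, $Q$ acts as $g^{-1}P+(-c^2\Delta)^k$, which commutes with $\bar\partial$. Hence $Q$ is a quasi-isomorphism of $\OO(G)$. The operator $\Delta=4\sum\partial_j\bar\partial_j$ is homotopic to zero on a Dolbeault complex, so $P$ is a quasi-isomorphism too.

(b) Every element of $M$ is killed by an operator as in (a). Starting from $M_0=M$, we get exact sequences
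\[
0\to M_{j+1}\to\bigoplus_l A/AP_{jl}\to M_j\to0,\qquad 0\leq j\leq n,
\]
with finitely many such operators $P_{jl}$. Choose $\Gamma$ and $R$ suitable for all of them. For a cohomology module $H$ of $\OO(G)$ and $i\leq n$, one has
\[
\operatorname{Ext}^i_A(M,H)\simeq\operatorname{Ext}^{i-n-1}_A(M_{n+1},H)=0.
\]
As $A$ has global dimension $n$, the statement follows.
\end{proof}

\section{Specialization at $\infty$}\label{se:spec}

Fix $M$, and call $F\in\E(V)$ elliptic if $(M,F)$ is elliptic. An elliptic object $F$ is \emph{negligible} if $\Sol(M,F)\simeq0$ and $I(M,F)=0$. Negligible objects form a triangulated subcategory. For elliptic $F$ and $F'$, we write $F\approx F'$ if $\Sol(M,F)\simeq\Sol(M,F')$ and $I(M,F)=I(M,F')$.

\subsection{Kernels}
Let $J\subset\R_s$ be a compact interval, and let $H\in\E(V\times\R_s)$ be supported over $V\times J$. Denote by $\varsigma$ the variable dual to $s$, and by $\Lambda_W(H)$ the closure of the image of $\Lambda(H)$ in $W$. For a definable $C^1$ function $S$ on $W\times\R_s$, set
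\begin{align*}
\Phi_SH&=\int_{\xi,s}\ex^{\jb{x,\xi}+S(x,\xi,s)}\widehat H\,[2n]\quad\in\E(V),\\
\|S\|_J&=\sup_{W\times J}\Bigl(\jb w^{-\kappa}|S|+\sum_i\jb w^{-v_i}|d_{x_i}S|+\sum_i\jb w^{-u_i}|d_{\xi_i}S|\Bigr).
\end{align*}
Here $\widehat H$ is the transform in $x$. When $J$ is a point, this defines $\Phi_SF$ for $F\in\E(V)$. One has $\Phi_SF\simeq\ex^SF$ if $S$ depends only on $x$.

For $w=(x,\xi)$, set $w'=(x+d_\xi S,\xi)$ and $w''=(x,\xi+d_xS)$. If $\|S\|_J$ is small, then
\begin{equation}\label{eq:Phi}
\Lambda(\Phi_SH)\subset\{w''\,;\ (w',s,-\partial_sS)\in\Lambda(H)\text{ for some }s\in J\}.
\end{equation}
Indeed, for a sequence as in \eqref{eq:np}, both $x_k$ and $\xi_k+d_xS$ are bounded. Since $\|S\|_J$ is small, $\xi_k$ is bounded, and we may pass to a convergent subsequence.

\begin{proposition}\label{pro:reg}
Let $C\subset W$ be a closed cone with $C\cap Z\subset\{0\}$. There is $\eps>0$ with the following property. Assume that $C_\infty(\Lambda_W(H))\subset C$, that $S\geq S'$ on $W\times J$, and that $\|S\|_J,\|S'\|_J\leq\eps$. Then $\Phi_SH$ and $\Phi_{S'}H$ are elliptic, and the cone of $\Phi_SH\to\Phi_{S'}H$ is negligible.
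\end{proposition}

\begin{proof}
Cover $C\setminus\{0\}$ by cones $\Gamma_1,\dots,\Gamma_r$ as in Proposition~\ref{pro:van}, disjoint from $Z$. Choose a definable $C^1$ partition of unity $\psi_1,\dots,\psi_{r+1}$ on $W\setminus\{0\}$, homogeneous of degree $0$, with $\supp\psi_j\subset\Gamma_j$ for $j\leq r$ and $\supp\psi_{r+1}\cap C=\emptyset$. Let $\chi$ be a definable $C^1$ cut-off function on $\R$, equal to $1$ on $[0,1]$. For $R\geq1$, set
\[
\chi_0=\chi(|w|/R),\quad \chi_j=(1-\chi_0)\psi_j,\quad
S_j=S'+(\chi_0+\dots+\chi_j)(S-S').
\]
Thus $S'=S_{-1}\leq S_0\leq\dots\leq S_{r+1}=S$, and $\|S_j\|_J=O(\eps)$ uniformly in $R$.

For $|w|\geq1$, the images of $w$, $w'$ and $w''$ under the dilation $|w|^{-1}$ differ by $O(\eps)$. By \eqref{eq:Phi}, all the $\Phi_{S_j}H$ are elliptic if $\eps$ is small. It remains to show that the cone $G_j$ of $\Phi_{S_j}H\to\Phi_{S_{j-1}}H$ is negligible.

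Before integration, this cone is supported over $\supp\chi_j$, and its microsupport lies in the union of those of the two integrands. The proof of \eqref{eq:Phi} shows that every point of $\Lambda(G_j)$ has the form $w''$, with
\[
w\in\supp\chi_j,\qquad w'\in\Lambda_W(H),
\]
where $w'$ and $w''$ are formed with $S_j$ or with $S_{j-1}$. Fix $\eps$ small, and then $R$ large depending on $H$. There are three cases.

(i) If $j=r+1$, no such $w$ exists, and $G_j\simeq0$.

(ii) If $1\leq j\leq r$, then $\Lambda(G_j)\subset\Gamma_j\cap\{|w|\geq R/2\}$. This set does not meet $Z$, so $I(M,G_j)=0$. Moreover $\Sol(M,G_j)\simeq0$ by Proposition~\ref{pro:van}.

(iii) If $j=0$, the cycle $L(G_0)$ is compact, so $I(M,G_0)=0$ because $H^{2n}(W)=0$. For some constant $a$, one has $S'\leq S_0\leq S'+a\leq S_0+a$. These inequalities give three consecutive morphisms, and $\Db$ inverts both composites of two of them by Lemma~\ref{lem:Db}~(ii). Hence it inverts all three, and $\Db(G_0)\simeq0$.
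\end{proof}

\subsection{Deformations}
Let $\mathcal F\in\E(V\times(0,2))$, and let $j$ be the embedding induced by $(0,2)\subset\R_s$. Set $H=Rj_*\mathcal F*\C_{\{t\geq0\}}$, and let $F_s\in\E(V)$ be its restriction at $s\in[0,1]$. Thus $F_0$ is the object of nearby cycles.

The next proof adapts the usual method for bounding interleavings by the microsupport in the parameter direction \cite{Ta18,AI20}.

\begin{theorem}\label{thm:def}
Assume that $C_\infty(\Lambda_W(\mathcal F))\cap Z\subset\{0\}$, and that $|\varsigma|\leq B\jb w^\kappa$ on $\Lambda(\mathcal F)$ for some $B>0$. Then $F_0$ and $F_1$ are elliptic, and $F_0\approx F_1$.
\end{theorem}

\begin{proof}
Let $0\leq a<b\leq1$. Apply the estimates for open embeddings, inverse images and tensor products \cite[6.3.1, 6.4.4, 6.4.5]{KS90} on $\{\tau>0\}$. They show that $\Lambda(F_s)$, and the sets $\Lambda_W$ of the truncations of $H$ to intervals, lie in $\Lambda_W(\mathcal F)$. They also give
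\[
\varsigma\geq-B\jb w^\kappa\ \text{ on }\Lambda(H_{[a,b)}),\qquad
\varsigma\leq B\jb w^\kappa\ \text{ on }\Lambda(H_{(a,b]}).
\]
Set $S=2B(s-a)\jb w^\kappa$, so that $\|S\|_{[a,b]}=O(b-a)$. If $b-a$ is small, then $\jb{w'}^\kappa<2\jb w^\kappa$. By \eqref{eq:Phi}, both $\Phi_SH_{[a,b)}$ and $\Phi_{-S}H_{(a,b]}$ vanish. Therefore
\[
\Phi_SH_{[a,b]}\simeq\Phi_{S|_{s=b}}F_b,\qquad \Phi_{-S}H_{[a,b]}\simeq F_a.
\]
Two applications of Proposition~\ref{pro:reg} give $F_a\approx\Phi_{S|_{s=b}}F_b\approx F_b$. Now subdivide $[0,1]$.
\end{proof}

\subsection{Weighted smash functor}
We call $F\in\E(V)$ \emph{conic} if it is conic for the action $c\cdot(x,t)=(c\cdot x,c^\kappa t)$. For $h>0$, set $p(x,t,h)=h^{-1}\cdot(x,t)$. Let $j$ and $i$ be the embeddings of $\{h>0\}$ and $\{h=0\}$ in $V\times\R_t\times\R_h$.

\begin{definition}\label{def:smash}
For $F\in\E(V)$, set $\sigma F=(i^{-1}Rj_*p^{-1}F)*\C_{\{t\geq0\}}$.
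\end{definition}

This object is conic, since $p$ is invariant under the action giving $h$ weight $1$.

\begin{proposition}\label{pro:smash}
If $F$ is elliptic, then $\sigma F$ is elliptic and $\sigma F\approx F$.
\end{proposition}

\begin{proof}
Consider $f=\Re\sum u_ix_i\xi_i+\kappa t$ on $\widetilde\Lambda(F)$. Along a definable arc parametrized by $r=|w|\to\infty$, write
\[
x_i=a_ir^{u_i}+o(r^{u_i}),\qquad \xi_i=b_ir^{v_i}+o(r^{v_i}).
\]
By \eqref{eq:leg}, $dt/dr=-\Re\sum u_ia_ib_i\,r^{\kappa-1}+o(r^{\kappa-1})$. Hence $f=o(r^\kappa)$. The supremum of $|f|$ over $\{|w|\leq r\}$ is finite and definable in $r$. By curve selection it is $o(r^\kappa)$. It follows that $|f|\leq B\jb w^{\kappa-\nu}$ for some $B$ and some rational $\nu\in(0,1]$.

A point $(w_1,t)$ of $\widetilde\Lambda(F)$ gives the points of $\Lambda(p^{-1}F)$ with $w=h\cdot w_1$ and with component $-h^{\kappa-1}f(w_1,t)\,dh$. For bounded $h$, this coefficient is $O(h^{\nu-1}\jb w^\kappa)$. In the parameter $s=h^\nu\in(0,2)$, we get $|\varsigma|=O(\jb w^\kappa)$. Moreover, $\Lambda_W$ of this family has the same asymptotic cone as $\Lambda(F)$. So Theorem~\ref{thm:def} applies.
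\end{proof}

\section{Index theorem}\label{se:ind}

We now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:SS} by complexifying $t$. Adding a variable to reach a homogeneous situation is a classical device; see \cite{Ta18,DA14}.

\subsection{Reduced objects}
Call $F\in\E(V)$ \emph{reduced} if it is conic and $\Lambda(F)\cap\{x=0\}\subset\{0\}$.

\begin{lemma}\label{lem:red}
\begin{itemize}
\item[(i)] Given finitely many modules for which $F$ is elliptic, there is a reduced $F'$ such that $F\approx F'$ for each of them.
\item[(ii)] If $F$ is reduced, then $\MS(F)\cap\{\tau=0\}$ lies in the zero section.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{pro:smash}, we may assume that $F$ is conic. For $a\in\R\times\C^n$, set
\[
S_a(\xi)=a_0|\xi|^\kappa+\sum_i\Re(a_i\xi_i)\,|\xi|^{u_i}.
\]
This is a $C^1$ function, homogeneous of degree $\kappa$. For $\xi\neq0$, the linear map $a\mapsto dS_a(\xi)$ is surjective. As $\dim\Lambda(F)\leq2n$, the set
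\[
\{(a,\xi)\,;\ \xi\neq0,\ (dS_a(\xi),\xi)\in\Lambda(F)\}
\]
has dimension at most $2n+1$. Its non-empty fibers over $a$ are conic, hence of positive dimension. So the generic fiber is empty.

For small generic $a$, the object $F'=\Phi_{S_a}F$ is conic, and it is reduced by \eqref{eq:Phi}. Both $0$ and $S_a$ are bounded above by a small multiple of $\jb w^\kappa$. Hence $F'\approx F$ by Proposition~\ref{pro:reg}.

(ii) The map $\widetilde\Lambda(F)\to V$ is proper. Over a bounded subset of $V$, the sheaf $F$ is thus constant in $t$ for $t\ll0$, and hence zero there. Properness also shows that the closure of $\MS(F)\cap\{\tau>0\}$ meets $\{\tau=0\}$ only in the zero section. Near a non-zero covector with $\tau=0$, we therefore have $\MS(F)\subset\{\tau=0\}$. If such a covector were in $\MS(F)$, then by involutivity \cite[\S6.5]{KS90} so would be all its translates in $t$. This contradicts the vanishing for $t\ll0$.
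\end{proof}

\subsection{The associated pair with compact support}
Let $F$ be reduced and elliptic. Set $Y=V\times\C_z$, where $z=t+is$ has weight $\kappa$. Write $\tau$ for $\partial_z$ and for its symbol. The Weyl algebra $A_Y$ contains $A[\tau]$.

Let $(M_k)$ be a good filtration, generated by elements $m_\nu\in M_{k_\nu}$. Let $x_i$, $\partial_i$ and $\tau$ act on $\widetilde M=M[h^{\pm1}]$ by
\[
h^{u_i}x_i,\qquad h^{-u_i}\partial_i,\qquad h^{-\kappa}.
\]
This is an $A[\tau]$-module, graded by the degree in $h$. Let $M'$ be the submodule generated by the $m_\nu h^{k_\nu+l}$, $0\leq l<\kappa$. Give it the good filtration by order in which these generators have order $0$.

Inverting $\tau$ in $M'$ gives $\widetilde M$, with the filtration $\widetilde M_j=\bigoplus_kM_{k+\kappa j}h^k$. Hence $(\gr M')[\tau^{-1}]$ is an iterated extension of $\kappa$ copies of the inverse image of $\gr M$ by $(x,\xi,\tau)\mapsto(x,\xi/\tau)$. Moreover $\tau-1$ is injective on $M'$, and
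\begin{equation}\label{eq:fiber}
M'/(\tau-1)M'\simeq\bigoplus_{\zeta^\kappa=1}M^\zeta.
\end{equation}
Here $M^\zeta$ is $M$ with $x_i$ and $\partial_i$ acting by $\zeta^{u_i}x_i$ and $\zeta^{v_i}\partial_i$. Note that $\gr M^\zeta\simeq\gr M$.

Set $M_Y=A_Y\otimes_{A[\tau]}M'$, so that $\gr M_Y=(\gr M')[z]$. The Euler field and its symbol are
\[
\vartheta=\sum u_ix_i\partial_i+\kappa z\partial_z,\qquad
\theta=\sum u_ix_i\xi_i+\kappa z\tau.
\]
For homogeneous $m$, the formula $P\otimes m\mapsto P(\vartheta-\deg m-\frac12)\otimes m$ defines an endomorphism of $M_Y$ of order $1$, with symbol $\theta$. Let $M^\sharp$ be its cone.

Finally, set $\widetilde F=F\boxtimes\C_{\R_s}$. Let $\rho>0$ be a definable analytic function on $Y\setminus\{0\}$, homogeneous of degree $1$. Set $\Sigma=\{\rho=1\}$ and $F^\sharp=\widetilde F_\Sigma$.

\begin{lemma}\label{lem:borel}
Up to a shift independent of $M$ and $F$, one has
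\[
\RHom_{A_Y}(M^\sharp,\bar\partial\T(F^\sharp))\simeq\bigoplus_{\zeta^\kappa=1}\Sol(M^\zeta,F).
\]
\end{lemma}

\begin{proof}
Choose a resolution $M'_\bullet$ of $M'$ by finitely generated graded free modules. Represent $F$ by a complex of sums of sheaves $\C_K$, with $K$ closed and conic. For a sheaf $H$ on $Y$, let $\Theta$ act on $\Hom_{A[\tau]}(M'_\bullet,\bar\partial\T(H))$ by
\[
(\Theta f)(m)=(\mathcal L_{\vartheta+\bar\vartheta}-\deg m-\tfrac12)f(m),
\]
where $\mathcal L$ is the Lie derivative. Let $\mathcal K(H)$ be the cone of $\Theta$, shifted by $-1$. As $\mathcal L_{\bar\vartheta}=[\bar\partial,\iota_{\bar\vartheta}]$, the complex $\mathcal K(H)$ computes $\RHom_{A_Y}(M^\sharp,\bar\partial\T(H))$.

(a) For $H=\widetilde F_{\{0\}}$, the operator $\Theta$ is diagonalizable with eigenvalues in $\frac12+\mathbb Z$, so it is invertible. On $Y\setminus\{0\}\simeq\Sigma\times\R_{>0}$, it acts on each component by $\rho\partial_\rho$ plus a constant. It is therefore invertible for $H=\widetilde F_{\{\rho\geq1\}}$ and for $H=\widetilde F_{\{0<\rho\leq1\}}$: one integrates along the orbits, starting on the side of $\Sigma$ where the distribution vanishes. By the Mayer--Vietoris triangle, $\mathcal K(F^\sharp)\simeq\mathcal K(\widetilde F)[-1]$.

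(b) Take the Fourier transform in $s$, with dual variable $\lambda$. Then $\partial_{\bar z}$ and $\tau$ become $\frac12(\partial_t-\lambda)$ and $\frac12(\partial_t+\lambda)$, acting on $\T(F\boxtimes\C_{\R_\lambda})$.

On the subcomplex supported by $\{\lambda=0\}$, the operator $\lambda$ is locally nilpotent, and $\partial_t$ is a quasi-isomorphism by Lemma~\ref{lem:Db}~(i). Hence $\partial_t-\lambda$ is a quasi-isomorphism, and this part contributes nothing to $\mathcal K(\widetilde F)$.

On $\{\lambda\neq0\}$, make the change of variables $(x,t)\mapsto|\lambda|^{1/\kappa}\cdot(x,t)$, which preserves the sets $K$. Then $\Theta$ acts on each component by $-\kappa\lambda\partial_\lambda$ plus a constant. On tempered distributions on an open half-line, such an operator is split surjective, and its kernel is spanned by a power of $|\lambda|$. By (T1) and (T2), the contributions of the two half-lines are thus obtained by restricting to $\lambda=-1$ and $\lambda=1$.

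The first contribution vanishes, since $\partial_t+1$ is a quasi-isomorphism of $\T(F)$. For the second, $\partial_{\bar z}$ becomes $\frac12(\partial_t-1)$. It is injective on each $\Sch'_K$, and $\tau$ acts by $1$ on its cokernel. We obtain
\[
\mathcal K(\widetilde F)\simeq\RHom_{A[\tau]}(M',\OO(F))[-1],
\]
with $\tau=1$ on $\OO(F)$. The statement follows from \eqref{eq:fiber}.
\end{proof}

\begin{proposition}\label{pro:sum}
The complexes $\Sol(M^\zeta,F)$ have finite-dimensional cohomology, and
\[
\sum_{\zeta^\kappa=1}\chi\bigl(\Sol(M^\zeta,F)\bigr)=\pm\kappa\,I(M,F).
\]
\end{proposition}

\begin{proof}
(a) We check the hypothesis of Theorem~\ref{thm:SS} for $(M^\sharp,F^\sharp)$. Since $\widetilde F$ is conic, $\Re\theta=0$ on $\MS(\widetilde F)$. On the other hand, $\Re\theta(d\rho)=1$ along $\Sigma$. So $\Sigma$ is non-characteristic for $\widetilde F$. Every point of $\MS(F^\sharp)$ has the form $q+a\,d\rho$ with $q\in\MS(\widetilde F)$, and $\Re\theta=a$ at this point.

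The support of $\gr M^\sharp$ lies in $\Char(M_Y)\cap\{\theta=0\}$. A non-zero covector in this set and in $\MS(F^\sharp)$ thus belongs to $\MS(\widetilde F)$. By Lemma~\ref{lem:red}~(ii), it has $\tau>0$. Then $(x,\xi/\tau)\in\Lambda(F)\cap Z$, so $x=\xi=0$. Now $\theta=0$ forces $z=0$, which is impossible on $\Sigma$.

By Theorem~\ref{thm:SS} and Lemma~\ref{lem:borel}, finiteness holds, and the sum of the indices is $\pm\int_{\CC(F^\sharp)}\ch_{n+1}(\gr M^\sharp)$.

(b) The class $\ch_{n+1}(\gr M^\sharp)$ is the product of $\ch_n(\gr M_Y)$ with the inverse image by $\theta$ of the class of $0\in\C$. By the formulas for non-characteristic inverse images and proper direct images \cite[\S9.4]{KS90}, $\CC(F^\sharp)$ is, up to $\pm$, the image of
\[
\bigl(\CC(\widetilde F)\cdot\{\rho=1\}\bigr)\times\R
\]
by $(q,a)\mapsto q+a\,d\rho$. Here a dot denotes slicing. Slicing by $\Re\theta=0$ removes the factor $\R$. Our integral therefore equals
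\[
\pm\int_\gamma\ch_n(\gr M_Y),\qquad
\gamma=\CC(\widetilde F)\cdot\{\rho=1\}\cdot\{\Im\theta=0\}.
\]

Since $T^*Y$ and $W$ are contractible, $\ch_n(\gr M_Y)$ and $\ch_n(\gr M)$ are the coboundaries of unique classes
\[
\beta_Y\in H^{2n-1}(T^*Y\setminus\Char M_Y),\qquad
\beta\in H^{2n-1}(W\setminus Z).
\]
By the description of $\gr M'$, the restriction of $\beta_Y$ to $\{\tau=1\}\simeq W\times\C_z$ is the inverse image of $\kappa\beta$.

On $\supp\gamma$, the function $\tau$ is real, non-negative and proper. By (a), $\supp\gamma$ meets $\Char M_Y$ only where $\tau=0$. So the integral is $\pm\int_{\gamma_1}\beta_Y$, where $\gamma_1=\gamma\cdot\{\Re\tau=1\}$.

When $\tau=1$, the equation $\Im\theta=0$ determines $s$ transversally. Hence $\gamma_1$ projects to the cycle $\pm L(F)\cdot\{\rho_1=1\}$ of $W$, where
\[
\rho_1(x,\xi)=\rho\Bigl(x,-\kappa^{-1}\sum u_ix_i\xi_i\Bigr).
\]
The function $\rho_1$ is homogeneous and positive on $\Lambda(F)\setminus\{0\}$. This cycle is thus the boundary of a compact part of $L(F)$ containing $\Lambda(F)\cap Z$ in its interior. The integral of $\beta$ over it is $\pm I(M,F)$.
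\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The isomorphism with $\Sol(M,\sigma F)$ is Proposition~\ref{pro:smash}. By Lemma~\ref{lem:red}, we may assume that $F$ is reduced. Finiteness is then part of Proposition~\ref{pro:sum}. Set $a_\zeta=\chi(\Sol(M^\zeta,F))$ and $I=I(M,F)$. We know that
\[
\sum_\zeta a_\zeta=\mathsf s\,\kappa I,
\]
for a sign $\mathsf s$ depending only on $n$ and the weights.

The object $F\cbox F$ is reduced, and it is elliptic for $M\boxtimes M$. By Lemma~\ref{lem:cyc}~(i), $I(M\boxtimes M,F\cbox F)=\pm I^2$. One has $(M\boxtimes M)^\zeta=M^\zeta\boxtimes M^\zeta$, and (T2) and (T3) give
\[
\Sol(M^\zeta\boxtimes M^\zeta,F\cbox F)\simeq\Sol(M^\zeta,F)\mathbin{\widehat\otimes}\Sol(M^\zeta,F).
\]
Each factor is a bounded complex of duals of nuclear Fr\'echet spaces with finite-dimensional cohomology. Its differentials have closed range, so the K\"unneth formula applies. Proposition~\ref{pro:sum}, applied on $V\times V$, yields
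\[
\sum_\zeta a_\zeta^2=\kappa I^2,
\]
where the sign is settled because the left side is non-negative. Therefore $\sum_\zeta(a_\zeta-\mathsf sI)^2=0$, and in particular $a_1=\mathsf sI$.

To determine $\mathsf s$, take $M=A/\sum Ax_i$ and $F=\ex^0$. Then $\OO(F)\simeq\C[x]$, $\Sol(M,F)\simeq\C[-n]$ and $I=1$. Hence $\mathsf s=(-1)^n$.\qed

\subsection{Entire functions}
Let $\varphi$ be a definable $C^1$ function on $V$, homogeneous of degree $\kappa$, and not necessarily plurisubharmonic. Set $\mathcal H^j_\varphi=H^j\OO(\ex^\varphi)$. Thus $\mathcal H^0_\varphi$ is the space of entire functions bounded by $e^\varphi$ times a polynomial in $\|x\|$.

\begin{corollary}
Let $P$ be an $r\times r$ matrix of operators of weight $\leq m$, and let $p$ be its symbol of weight $m$. Assume that $\det p(x,2\partial\varphi(x))\neq0$ for $x\neq0$. Then $P$ has finite-dimensional kernel and cokernel on every $(\mathcal H^j_\varphi)^r$, and
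\[
\sum_j(-1)^j\operatorname{ind}\bigl(P|_{(\mathcal H^j_\varphi)^r}\bigr)
=(-1)^n\int_{\{\xi=2\partial\varphi(x)\}}\ch_n(\operatorname{coker}p).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $F=\ex^\varphi$ and $M=A^r/A^rP$. As $p$ is injective, $P$ gives a free resolution of $M$, and $\gr M=\operatorname{coker}p$.
\end{proof}

For $n=1$, the right side is minus the winding number of $\det p(x,2\partial\varphi)$. Take for instance the Airy operator $\partial^2-x$, with $(u,v)=(2,1)$ and $\varphi=a\|x\|^{3/2}$. The index is $-1$ for $0\leq a<\frac23$. It is $2$ for $a>\frac23$, where the space contains both Airy solutions.

\section{Holonomic modules}\label{se:hol}

We prove Theorem~\ref{thm:hol} by using a partial Fourier--Sato transform to turn restriction to the diagonal into integration. For $H\in\E(\mathrm{pt})$, let $\rk H$ be the Euler characteristic of $H_t$ for $t\gg0$.

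\begin{lemma}\label{lem:log}
Let $N$ be a Euclidean space, $\ell(y)=\log(1+\|y\|^2)$ and $H\in\E(N)$. The graph of $-d\ell$ meets $\Lambda(H)$ in a compact set. Its intersection number with $L(H)$ is $\pm\rk\int_NH$.
\end{lemma}

\begin{proof}
The intersection is definable, since $d\ell$ is rational. Along an unbounded definable arc in it, lifted to $\widetilde\Lambda(H)$, equation \eqref{eq:leg} would give $dt=d\ell$. This is impossible, as $t$ has a Puiseux expansion.

Apply the direct image formula \cite[9.4.2]{KS90} to the proper map $r=1+\|y\|^2$. It reduces us to $H\in\E(\R_r)$ supported over $\{r\geq1\}$, with $\ell=\log r$. Both sides are additive in $H$.

If $H$ is supported over a compact set, replacing it by $\ex^\ell H$ does not change $\rk\int H$, because $\ell$ is bounded there. The statement is then the direct image formula for the map to a point.

By cell decomposition, it remains to treat $H=\ex^\varphi_{[R,\infty)}$, where $\varphi$ is definable and analytic, and $\varphi'+1/r$ has no zero. The cycle $L(H)$ consists of the graph of $\varphi'$ and the ray $\{r=R,\ \eta\geq\varphi'(R)\}$. The rank is the Euler characteristic with compact supports of $\{r\geq R,\ \varphi\geq-a\}$, for $a\gg0$.

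If $\varphi'>-1/r$, the Puiseux expansion shows that $\varphi$ is bounded below. The rank is then $0$, and the intersection is empty. If $\varphi'<-1/r$, then $\varphi\to-\infty$, the rank is $1$, and the only intersection point lies on the ray. Both numbers are then the same as for $\ex^\varphi_{[R,R+1]}$, which was treated above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
The enhanced solution complex of $M$ on $V_\infty$ is $\C^\E\mathbin{\overset{+}{\otimes}}G$. By \cite[\S4.7]{DK16},
\[
H^j\Sol(M,F)\simeq\varinjlim_{a\to+\infty}\Hom(\ex^aF,G[j]).
\]
Let $G^\vee\in\E(V)$ be obtained from the Verdier dual of $G$ by the reflection $t\mapsto-t$, followed by the projector. Its cycle is, up to $\pm$, the image of $L(G)$ by $\xi\mapsto-\xi$ \cite[\S9.4]{KS90}. By Verdier duality, $\RHom(\ex^aF,G)$ is dual to the stalk at $a$ of $\int_VF*G^\vee$. These stalks stabilize for $a\gg0$, so
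\[
\chi(\Sol(M,F))=\rk\int_VF*G^\vee.
\]

On $V\times V$, use the coordinates $\frac12(x+x')$ and $x-x'$. Let $H\in\E(W)$ be the Fourier--Sato transform of $F\cbox G^\vee$ in the second one. The inversion formula at $x-x'=0$ gives
\[
\int_WH\,[2n]\simeq\int_VF*G^\vee.
\]
By Lemma~\ref{lem:cyc}, $L(H)$ is, up to $\pm$, the image of $L(F)\times L(G)$ by
\[
(w,w')\longmapsto\bigl(\tfrac12(w+w')\,;\ \xi-\xi',\ x'-x\bigr)\in T^*W.
\]
The inverse image of the graph of $-d\ell$ is $\{\Psi=0\}$. This set meets $\Lambda(F)\times\Lambda(G)$ in a compact set, by the first paragraph of the proof of Lemma~\ref{lem:log}, with $t-t'+\frac12\jb{x-x',\xi+\xi'}$ in place of $t$. That lemma now gives the formula up to a universal sign.

For $M=\C[x]$ and $F=G=\ex^0$, the index is $1$. The only zero of $\Psi$ on $V\times V$ is the origin, where its differential is $(x,x')\mapsto(x-x',\overline{x+x'})$. The degree is $(-1)^n$, which fixes the sign.
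\end{proof}

Together, the two theorems require ellipticity only along the non-Lagrangian part of the characteristic variety.

\begin{corollary}
Assume that the irreducible components of $Z$ of dimension $>n$ meet $C_\infty(\Lambda(F))$ only at $0$. Then $\Sol(M,F)$ has finite-dimensional cohomology. If $M_0$ is the largest holonomic submodule of $M$, the index is the sum of the number given by Theorem~\ref{thm:hol} for $M_0$ and of $(-1)^nI(M/M_0,F)$.
\end{corollary}

\begin{proof}
By Gabber's equidimensionality theorem \cite[Appendix~IV]{Bj93}, all components of the characteristic variety of $M/M_0$ have dimension $>n$. Hence $(M/M_0,F)$ is elliptic.
\end{proof}

\end{document}
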